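# Rademacher's problem for triangle groups: genus and gonality of triangular modular curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duque-Rosero and Voight conjectured that, over all hyperbolic triangle groups together, there are only finitely many admissible triangular modular curves of each genus. We show that this is true in every genus $g\ge1$ and false in genus $0$, and we describe the counterexamples. More strongly, we describe all triangular modular curves of good level and bounded gonality. Away from an explicit class of primes, a curve of degree $n$ has gonality at least $n/(C(\log 2n)^C)$, with $C$ independent of the triangle group, the level and the subgroup. This follows from a uniform gonality bound for congruence covers attached to Chevalley groups over arbitrary finite commutative rings.

## 1. Introduction

### The problem

Let $\Delta=\Delta(a,b,c)\subset\mathrm{PSL}_2(\mathbb R)$ be a hyperbolic triangle group, with $a,b,c\in\mathbb Z_{\ge2}\cup\{\infty\}$. Let $\Delta^{(2)}$ be the subgroup generated by squares, $E$ its trace field, and $\Lambda$ the quaternion $\mathbb Z_E$-order it spans. Call a nonzero ideal $\mathfrak N\subset\mathbb Z_E$ *good* if it is prime to the discriminant of $\Lambda$. Put
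$$\Delta[\mathfrak N]=\{\delta\in\Delta^{(2)}:\delta\equiv\pm1 \bmod \mathfrak N\Lambda\}.$$

A *triangular modular curve of good level $\mathfrak N$* is the compactified quotient $X_\Gamma$ of the upper half-plane by a group $\Delta[\mathfrak N]\le\Gamma\le\Delta$. It comes with a Belyi map $X_\Gamma\to\mathbb P^1$ of degree $n=[\Delta:\Gamma]$. We count these curves up to isomorphism as covers of $\mathbb P^1$. A family is therefore finite exactly when its degrees are bounded.

These curves were introduced by Clark and Voight [CV]. They parametrize hypergeometric abelian varieties with level structure. Duque-Rosero and Voight [DV] call a level $\mathfrak N$ *admissible* if:

- it is good, and unramified in the trace field of $\Delta$;
- the standard generators of $\Delta$ keep their orders $a,b,c$ in $\mathrm{PGL}_2(\mathbb Z_E/\mathfrak N)$.

Their principal congruence subgroup $\Gamma(\mathfrak N)$ contains $\Delta[\mathfrak N]$, so all their admissible curves have good level in our sense.

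**Conjecture** [DV]. *For each $g\ge0$ there are only finitely many admissible triangular modular curves of genus $g$.*

### Previous results

For $\Delta(2,3,\infty)=\mathrm{PSL}_2(\mathbb Z)$, finiteness in each genus is Rademacher's problem; see Thompson [Th]. Zograf and Abramovich [Ab] proved that the gonality is then linear in $n$.

For any one triangle group, the spectral gap of He and de Saxcé [HS] and the method of Ellenberg, Hall and Kowalski [EHK] give a linear bound, with a constant depending on $(a,b,c)$. Expansion uniform in the generators remains conjectural even over finite fields [BB]. Over finite fields, however, the diameter bounds of [BGT, PS] are uniform, and they give gonality bounds with a logarithmic loss [EHK].

For varying triples, [DV] proves the conjecture for the Borel-type curves $X_0$ and $X_1$ of prime level. I know of no earlier result for arbitrary subgroups and levels that is uniform in the triple.

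### New results

**Theorem 1.** *Let $(a,b,c)$ range over all hyperbolic triples.*

1. *For each $g\ge1$ there are only finitely many triangular modular curves of good level and genus $g$.*
2. *For every prime $p\ge5$ there is an admissible triangular modular curve of genus $0$ and degree $12p$.*
3. *There is a finite set of rational functions $\varphi$ such that every triangular modular curve of good level and genus $0$ is isomorphic to $\varphi(u)$, $\varphi(u^p)$ or $\varphi(T_p(u))$. Here $p$ is prime and $T_p$ is the Chebyshev polynomial.*

Call a good prime $\mathfrak p$ *Platonic* if the image of $\Delta$ in $\mathrm{PGL}_2(\mathbb Z_E/\mathfrak p)$ is $A_4$, $S_4$ or $A_5$. These primes are the only obstruction.

**Theorem 2.** *For every $P$ there is $C=C(P)$ with the following property. For any triple, if $X_\Gamma$ has degree $n$ and good level divisible by no Platonic prime of characteristic $>P$, then*
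$$\frac{n}{C(\log 2n)^C}\le\operatorname{gon}(X_\Gamma)\le n .$$
*Moreover, there is an absolute $P_0$ such that a Platonic prime of characteristic $p>P_0$ can occur only if each of $a,b,c$ has the form $mp^j$ with $2\le m\le5$, and $p\mid abc$.*

In particular, the bound holds with an absolute constant for levels prime to the finite entries of the triple. It also holds for levels all of whose prime factors are admissible. Under either restriction the conjecture holds in genus $0$ as well.

**Theorem 3.** *For each $\gamma$ there is a finite set $\mathcal S_\gamma$ of triangular modular curves such that every triangular modular curve $X$ of good level and gonality $\le\gamma$ satisfies one of the following.*

- *$X\in\mathcal S_\gamma$.*
- *There is a map $X\to X'$ over $\mathbb P^1$, with $X'\in\mathcal S_\gamma$, whose degree $p$ is the characteristic of a Platonic prime dividing the level. This map is totally ramified at some point, and its monodromy group lies in $\mathrm{AGL}_1(\mathbb F_p)$.*

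The main tool is not specific to triangle groups.

**Theorem 4.** *Let $U$ be a smooth connected complex algebraic curve, $\mathbf G$ a simply connected Chevalley group scheme with irreducible root system, and $B\ge1$. There is $C=C(U,\mathbf G,B)$ with the following property. Let $R$ be any finite commutative ring, and let $\rho:\pi_1(U)\to\mathbf G(R)$ have image of index $\le B$. If $X\to U$ is the cover defined by the preimage of a subgroup of $\mathbf G(R)$, and has degree $n$, then*
$$\operatorname{gon}(X)\ge \frac{n}{C(\log 2n)^C}.$$

Theorem 2 gives a uniform answer to the arithmetic question behind [DV], namely which Galois images can occur infinitely often.

**Corollary 5.** *Let $\mathfrak N$ be as in Theorem 2. Let $F$ be a number field over which the Galois cover $X_{\Delta[\mathfrak N]}\to\mathbb P^1$ and its deck transformations are defined. For all but finitely many $t$ with $[F(t):F]\le d$, the decomposition group at $t$ has index at most $C'd(\log2d)^{C'}$ in $\Delta/\Delta[\mathfrak N]$. Here $C'$ depends only on $P$.*

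*Proof.* If a subgroup $H$ occurs for infinitely many such $t$, then $X_{\Delta[\mathfrak N]}/H$ has infinitely many points of degree $\le d$. By the theorem of Faltings and Frey [Fr], its gonality is at most $2d$. Apply Theorem 2. ∎

Gonality always refers to the smooth projective model over $\mathbb C$. We use that $\operatorname{gon}(X)\le g(X)+1$, and that $\operatorname{gon}(Y)\le\operatorname{gon}(X)\le m\operatorname{gon}(Y)$ when $X\to Y$ has degree $m$.

## 2. The counterexample

We prove Theorem 1(2). Take $(a,b,c)=(2,3,3p)$ and $\lambda=2\cos(2\pi/3p)$. Then $\Delta=\Delta^{(2)}$ and $\mathbb Z_E=\mathbb Z[\lambda]$. The reduced discriminant of $\Lambda$ is $(\lambda-1)$ by [CV, Lemma 5.4].

The prime $p$ is totally ramified in $E$, and the prime above it is $\mathfrak p=(p,\lambda+1)$. Thus $\mathfrak p$ is good, has residue field $\mathbb F_p$, and $\lambda+1\notin\mathfrak p^2$.

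The generators $\delta_a,\delta_b,\delta_c$ have squared traces $0,1,\lambda+2$, so none is scalar modulo $\mathfrak p$. By Cayley–Hamilton,
$$\delta_c^3=(\lambda+1)\delta_c-\operatorname{tr}\delta_c .$$
Hence $\delta_c^3$ is scalar modulo $\mathfrak p$ but not modulo $\mathfrak p^2$. The kernel of $\mathrm{PGL}_2(\mathbb Z_E/\mathfrak p^2)\to\mathrm{PGL}_2(\mathbb F_p)$ is $\mathfrak{sl}_2(\mathbb F_p)$. So the generators have orders $2,3,3p$ modulo $\mathfrak p^2$, and $\mathfrak p^2$ is admissible.

Modulo $\mathfrak p$ the orders are $2,3,3$, so $\Delta/\Gamma(\mathfrak p)\cong A_4$. The curve $X_{\Gamma(\mathfrak p)}$ is therefore the tetrahedral cover
$$j(v)=\frac{v^3(v^3+8)^3}{64(v^3-1)^3},$$
with cone points of order $p$ at the four poles of $j$. It follows that $\Gamma(\mathfrak p)^{\rm ab}\cong\mathbb F_p^3$.

On the other hand, $\Gamma(\mathfrak p)/\Gamma(\mathfrak p^2)$ is a nonzero submodule of the irreducible $A_4$-module $\mathfrak{sl}_2(\mathbb F_p)$, so it is also $\mathbb F_p^3$. Thus $\Gamma(\mathfrak p^2)$ is the commutator subgroup of $\Gamma(\mathfrak p)$.

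The cyclic cover $u^p=v-1$ is branched at two of the cone points. It therefore corresponds to a group $\Gamma$ containing $\Gamma(\mathfrak p^2)$ but not $\Gamma(\mathfrak p)$. So $u\mapsto j(1+u^p)$ is a triangular modular curve of admissible level $\mathfrak p^2$, genus $0$ and degree $12p$. ∎

## 3. Proof of Theorem 4

Write $e_\alpha(v)$ and $h_\alpha(t)$ for the root and coroot elements of $\mathbf G$. For an ideal $J\subset R$, let $K(J)=\ker(\mathbf G(R)\to\mathbf G(R/J))$. We use these standard facts.

- If $J$ lies in the Jacobson radical, every element of $K(J)$ is a product of at most $\dim\mathbf G$ elements $e_\alpha(v)$ and $h_\alpha(1+v)$ with $v\in J$. Also $[K(J),K(J')]\subset K(JJ')$.
- If $(R,\mathfrak m,k)$ is local, then $K(\mathfrak m^i)/K(\mathfrak m^{i+1})\cong\mathfrak g(k)\otimes_k\mathfrak m^i/\mathfrak m^{i+1}$ for $i\ge1$, and root elements generate $\mathbf G(R)$. If $|k|\ge4$, then $\mathbf G(R)$ is perfect, and its only simple quotient is $\mathbf G(k)$ modulo its centre.

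The following identities are computed in $\mathrm{SL}_2$:
$$[h_\alpha(t),e_\alpha(v)]=e_\alpha((t^2-1)v),\tag{1}$$
$$e_\alpha(u^3v)=[h_\alpha(1+u),e_\alpha((u-1)v)]\,[h_\alpha(1-u),e_\alpha(-v)],\tag{2}$$
$$h_\alpha(1+uv)=e_{-\alpha}\big(\tfrac{-v}{1+uv}\big)\,e_\alpha(u)\,e_{-\alpha}(v)\,e_\alpha\big(\tfrac{-u}{1+uv}\big).\tag{3}$$
For $v_j$ in the radical, telescoping gives
$$1+\textstyle\sum_jv_j=\prod_j(1+\varepsilon_jv_j)\quad\text{with units }\varepsilon_j.\tag{4}$$

Call a finite commutative ring *$d$-bounded* if it is generated by fewer than $d$ elements. Its maximal ideals and its radical are then each generated by $d$ elements. At most $Q^d$ of its residue fields have size $\le Q$. We write $R=\prod R_{\mathfrak m}$ and $k_{\mathfrak m}=R/\mathfrak m$.

### The level is controlled by the index

**Lemma 3.1.** *Let $R$ be a $d$-bounded local ring of residue characteristic $p$, and let $\ell\ge2$. A subgroup $H\le K(\mathfrak m^\ell)$ of index $\le p^m$ contains $K(\mathfrak m^r)$, where $r=10d(\ell+m)^3$.*

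*Proof.* Put $M=\ell+m$. Fix a root $\alpha$, and let
$$A=\{v\in\mathfrak m^\ell:e_\alpha(v)\in H\},\qquad T=\{t\in1+\mathfrak m^\ell:h_\alpha(t)\in H\}.$$
Both subgroups have index $\le p^m$. Let $\mathfrak a$ be the nonunital ring generated by the elements $t^2-1$ with $t\in T$, and put $\mathfrak b=\mathfrak aR$.

By (1), $\mathfrak aA\subset A$. Since $\mathfrak a$ is nilpotent, the groups $A+\mathfrak a^j\mathfrak m^\ell$ decrease strictly until they reach $A$. Hence $A\supset\mathfrak a^m\mathfrak m^\ell=\mathfrak b^m\mathfrak m^\ell$.

Let $u\in\mathfrak m$. Two consecutive groups in the chain $T\cdot(1+u^iR)$, $\ell\le i\le M+1$, coincide. So $T$ contains $1+\varepsilon u^i$ for a unit $\varepsilon$ and some $2\le i\le M$. Therefore
$$u^i(2+\varepsilon u^i)\in\mathfrak b .$$
Taking $u=p$ gives $p^{M+1}\in\mathfrak b$. For general $u$ we get $u^{2M}\in\mathfrak b+pR$, and so $u^{2M(M+1)}\in\mathfrak b$.

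Since $\mathfrak m$ has $d$ generators, $\mathfrak m^{2dM(M+1)}\subset\mathfrak b$. Hence $A\supset\mathfrak m^{r/2}$. This holds for every root, so (3) and (4) give $h_\alpha(1+\mathfrak m^r)\subset H$ for all $\alpha$. Thus $K(\mathfrak m^r)\subset H$. ∎

**Lemma 3.2.** *Let $R$ be $d$-bounded and let $H\le\mathbf G(R)$ have index $\le n$.*

1. *$H$ contains the factor $\mathbf G(R_{\mathfrak m})$ whenever $|k_{\mathfrak m}|>2n^2+1$.*
2. *$H\supset K(J)$ for an ideal $J$ with $\log|R/J|\le C(\log2n)^C$, where $C=C(d)$.*

*Proof.* Let $\Sigma$ be the set of $\mathfrak m$ with $\mathbf G(R_{\mathfrak m})\not\subset H$.

(1) If $\mathfrak m\in\Sigma$, then for some $\alpha$ the subgroup $A=\{v\in R_{\mathfrak m}:e_\alpha(v)\in H\}$ is proper, of index $\le n$. At least $(|k_{\mathfrak m}|-1)/n$ Teichmüller units $t$ satisfy $h_\alpha(t)\in H$. Their squares generate a local ring whose residue field has at least $(|k_{\mathfrak m}|-1)/2n$ elements. Since $R_{\mathfrak m}/A$ is a nonzero module over this ring, $(|k_{\mathfrak m}|-1)/2n\le n$.

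(2) Let $S_1,\dots,S_s$ be the factors $\mathbf G(R_{\mathfrak m})$ with $\mathfrak m\in\Sigma$ and $|k_{\mathfrak m}|\ge4$. Let $P_i$ be the projection of $H\cap(S_1\times\dots\times S_i)$ to $S_i$. Then $\prod[S_i:P_i]\le n$, so $\Omega=\{i:P_i=S_i\}$ omits at most $\log_2n$ indices.

The group $H$ projects onto $S_\Omega=\prod_{i\in\Omega}S_i$, so $H\cap S_\Omega$ is normal in $S_\Omega$. The quotient has order $\le n$. It is generated by the images of the $S_i$, which are nontrivial, perfect, and commute with each other. None of them lies in the product of the others, so $|\Omega|\le\log_2n$.

Thus $|\Sigma|\le3^d+2\log_2n$. By Lemma 3.1 we may take $J=\prod_{\mathfrak m\in\Sigma}\mathfrak m^r$ with $r=O_d((\log2n)^3)$. Finally, $\log|R/\mathfrak m^r|\le r^d\log|k_{\mathfrak m}|$. ∎

### A uniform diameter bound

Let $\operatorname{diam}G$ be the largest diameter of a connected Cayley graph of $G$. We use four known facts.

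- Schreier's lemma: if $N\trianglelefteq G$ and $D=\operatorname{diam}(G/N)$, then $N$ is generated by its elements of length $\le2D+1$. Hence $\operatorname{diam}G\le D+(2D+1)\operatorname{diam}N$.
- An abelian group $N$ of exponent $m$ has diameter $\le m\log_2|N|$.
- A finite simple group $S$ of Lie type and bounded rank has diameter $(\log|S|)^{O(1)}$ [BGT, PS].
- A product of $s$ such groups has diameter at most $O(s^3)$ times the largest diameter of a factor [Do, Theorem 1.1].

The last step below is the Solovay–Kitaev method, applied to fixed local rings in [GS, Di, Br]. The general bound of [EMST] does not suffice here. It involves exponents of abelian sections, which can be a power of $|R|$.

**Proposition 3.3.** *If $R$ is $d$-bounded and $G\le\mathbf G(R)$ has index $\le B$, then $\operatorname{diam}G\le C(\log2|R|)^C$, where $C=C(\mathbf G,d,B)$.*

*Proof.* Call a bound of this form *polylogarithmic*. Put $Q=2B^2+1$. By Lemmas 3.1 and 3.2, for some bounded $\ell$ the group $G$ contains
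$$\prod_{|k_{\mathfrak m}|\le Q}K(\mathfrak m^\ell R_{\mathfrak m})\times\prod_{|k_{\mathfrak m}|>Q}\mathbf G(R_{\mathfrak m})$$
as a normal subgroup of bounded index. We may assume that $G$ equals this group. Let $\mathfrak r=(t_1,\dots,t_d)$ be the radical, $K_i=K(\mathfrak r^i)$, and $D_i=1+\operatorname{diam}(G/(G\cap K_i))$.

*Step 1: $D_1$ is polylogarithmic.* The group $G/(G\cap K_1)$ is a central extension, with kernel of bounded exponent, of a product of at most $\log_2|R|$ simple groups of bounded rank. The facts above apply.

*Step 2: $D_i$ is polylogarithmic for each bounded $i$.* Choose $p_0\ge\max(Q,5)$ such that $\mathfrak g(k)$ is an irreducible $k[\mathbf G(k)]$-module in characteristic $>p_0$.

Consider the abelian layer $(G\cap K_i)/(G\cap K_{i+1})$. Its part at primes $\le p_0$ has bounded exponent and is handled by Schreier's lemma. Let $N$ be the remaining part, and let $D-1$ be the diameter of the quotient of $G/(G\cap K_{i+1})$ by $N$. Then $N$ has generators $v$ of length $O(D)$, and every conjugation on $N$ is realized by an element of length $\le D$.

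Let $\theta$ be the highest root. The operator $\nu=(\operatorname{Ad}e_\theta(1)-1)^2$ maps $\mathfrak g(k)$ onto the root space $\mathfrak g_\theta(k)$. By irreducibility, the conjugates of the elements $\nu(v)$ generate $N$.

Modulo a prime $\ge7$, every residue is a difference of two nonzero squares. The exponent of $N$ is squarefree. So, by the Chinese remainder theorem, every integer multiple of $\nu(v)$ has the form
$$\operatorname{Ad}h_\theta(t)\,\nu(v)-\operatorname{Ad}h_\theta(t')\,\nu(v).$$
Thus $N$ is generated by cyclic subgroups all of whose elements have length $O(D)$. At most $\log_2|N|$ of these subgroups are needed. Hence $D_{i+1}/D_i$ is polylogarithmic.

*Step 3: the deep layers.* Let $i\ge\ell$ and $M=(3d+1)i$. Then
$$\mathfrak r^M\subset\sum_jt_j^{3i}\mathfrak r^i,\qquad \mathfrak r^{(d+1)M}\subset\sum_jt_j^M\mathfrak r^M.$$
By the first inclusion and (2), each element of $e_\alpha(\mathfrak r^M)$ is a product of $2d$ commutators of elements of $K_i$. By the second, together with (3) and (4), each element of $K_{C_1i}$ is a product of $C_2$ such commutators. Here $C_1=(d+1)(3d+1)$ and $C_2$ is bounded.

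Changing the entries of these commutators modulo $K_{C_1i}$ does not change their product modulo $K_{(C_1+1)i}$. We may therefore take the entries to have length $\le D_{C_1i}$. This gives
$$D_{(C_1+1)i}\le(4C_2+1)D_{C_1i}.$$
Iterating from a bounded starting depth shows that $D_j$ is at most $j^{O(1)}$ times a polylogarithmic quantity. Since $\mathfrak r^j=0$ for some $j\le\log_2 2|R|$, the proposition follows. ∎

### From diameter to gonality

The next lemma is a form of the argument of Li and Yau [LY], as used in [EHK].

**Lemma 3.4.** *If $X\to U$ is a connected unramified cover of degree $n$ with monodromy group $G$, then $n\le C_U(1+\operatorname{diam}G)^2\operatorname{gon}(X)$.*

*Proof.* Fix a conformal metric on $U$ and generators $g_j$ of $\pi_1(U)$. In the universal cover $\tilde U$, fix a small disc $D$, and a connected, relatively compact, smooth domain $\Omega$ containing $D$ and all $g_jD$.

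Let $f:X\to S^2\subset\mathbb R^3$ be holomorphic of degree $\gamma=\operatorname{gon}(X)$. Its Dirichlet energy is $8\pi\gamma$. It lifts to maps $f_\sigma:\tilde U\to S^2$, indexed by the $n$ sheets, with $f_{g\sigma}(gz)=f_\sigma(z)$.

Let $\phi(\sigma)\in\mathbb R^3$ be the mean of $f_\sigma$ on $D$. By Hersch's lemma, an atomless measure on $S^2$ can be moved by a Möbius transformation to have barycentre $0$. So we may assume $\sum_\sigma\phi(\sigma)=0$.

Put $\epsilon_\sigma=\int_\Omega|df_\sigma|^2$, so that $\sum\epsilon_\sigma=O(\gamma)$. The Poincaré inequality on $\Omega$ gives $\int_\Omega|f_\sigma-\phi(\sigma)|^2=O(\epsilon_\sigma)$. Restricting this to $D$ and to $g_jD$ gives
$$1-|\phi(\sigma)|^2=O(\epsilon_\sigma),\qquad|\phi(g_j\sigma)-\phi(\sigma)|^2=O(\epsilon_{g_j\sigma}).$$
In the $\ell^2$ norm, therefore, $\|\phi\|^2\ge n-O(\gamma)$, and $\|\phi\circ g-\phi\|=O(\sqrt\gamma\operatorname{diam}G)$ for every $g\in G$. The average of $\phi\circ g$ over $G$ is $0$. Hence $\|\phi\|=O(\sqrt\gamma\operatorname{diam}G)$. ∎

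*Proof of Theorem 4.* The group $\mathbf G(R)$ has a generating set of bounded size. The coordinates of these generators generate a subring $R'$ with $\mathbf G(R')=\mathbf G(R)$. Looking at root elements shows $R'=R$. So $R$ is $d$-bounded for some $d=d(U,\mathbf G,B)$.

The cover is defined by a subgroup of the image of $\rho$ of index $\le Bn$ in $\mathbf G(R)$. By Lemma 3.2 we may replace $R$ by a quotient with $\log|R|\le C(\log2n)^C$. Now apply Proposition 3.3 and Lemma 3.4. ∎

## 4. The congruence image of a triangle group

To apply Theorem 4 we need strong approximation uniformly in $(a,b,c)$, including at primes dividing $2abc$. Related results appear in [CV] and, for the groups of regular polygons, in [Ca]. We work over the trace ring, which need not be a maximal order.

### Setup

Let
$$\Pi=\pi_1(\mathbb P^1\smallsetminus\{0,1,\infty\})=\langle g_0,g_1,g_\infty\mid g_0g_1g_\infty=1\rangle .$$
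Lift $\Pi\to\Delta$ to $\mathrm{SL}_2(\mathbb R)$, and let $x,y,z$ be the traces of $g_0,g_1,g_\infty$. Thus $x^2=2+2\cos(2\pi/a)$, and similarly for $y$ and $z$. Put
$$w=xyz,\qquad R=\mathbb Z[x^2,y^2,z^2,w]\subset\mathbb Z_E,\qquad\Pi_2=\ker(\Pi\to(\mathbb Z/2)^2).$$

By Fricke's identities every trace is an integer polynomial in $x,y,z$. Changing the signs of $g_0$ and $g_1$ shows that traces of elements of $\Pi_2$ lie in $R$, and that $\tau(g):=\operatorname{tr}(g)^2\in R$ for all $g\in\Pi$. We record
$$\tau(g_0g_1^{-1})=x^2y^2-2w+z^2,\qquad w^2=x^2y^2z^2.\tag{5}$$

Call a maximal ideal $\mathfrak m\subset R$ *good* if it lies under a good prime $\mathfrak p$. Write $k$ for its residue field, $p$ for the characteristic of $k$, and $R_{\mathfrak m}$ for the completion.

For good $\mathfrak m$, the element $\beta=x^2+y^2+z^2-w-4$ is not in $\mathfrak m$, and at most one of $x^2,y^2,z^2$ is in $\mathfrak m$. Otherwise a pair in $\mathrm{SL}_2(\bar k)$ with the reduced traces would be reducible or projectively dihedral. In either case $\Pi_2$ would act reducibly. The trace form on $\Lambda/\mathfrak p\Lambda$ would then be degenerate, which is impossible.

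Permute the generators cyclically so that $x^2,y^2\notin\mathfrak m$. The elements $xg_0=g_0^2+1$ and $yg_1=g_1^2+1$ lie in the $R$-span of $\Pi_2$. After completion at $\mathfrak m$, this span has basis $1,\ xg_0,\ yg_1,\ xyg_0g_1$. Its reduced discriminant is the unit $x^2y^2\beta$, so it is $M_2(R_{\mathfrak m})$. We obtain compatible homomorphisms
$$\Pi_2\to\mathrm{SL}_2(R_{\mathfrak m}),\qquad\Pi\to\mathrm{PGL}_2(R_{\mathfrak m}).$$
The images of $g_0,g_1$ are represented by matrices of determinants $x^2,y^2$. The projective representation determines $\tau=\operatorname{tr}^2/\det$, and also
$$w=\frac{\operatorname{tr}g_0\cdot\operatorname{tr}g_1\cdot\operatorname{tr}(g_0g_1)}{\det(g_0g_1)}.$$

If $\Gamma\supset\Delta[\mathfrak N]$ with $\mathfrak N$ good, then the preimage $\Phi\le\Pi$ of $\Gamma$ satisfies
$$\Phi\supset\ker\big(\Pi_2\to\mathrm{SL}_2(R/(\mathfrak N\cap R))\big).\tag{6}$$

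Let $\bar G_{\mathfrak m}\le\mathrm{PGL}_2(k)$ be the residual image of $\Pi$. It is absolutely irreducible because $\beta\notin\mathfrak m$. It is not dihedral, because at most one generator has trace $0$. By (5), the function $\tau\bmod\mathfrak m$ generates $k$ and determines the homomorphism $R\to k$.

Dickson's classification now shows that $\bar G_{\mathfrak m}$ contains $\mathrm{PSL}_2(k)$ or is one of $A_4,S_4,A_5$. If $p=2$, it is $\mathrm{SL}_2(k)$ with $|k|\ge4$.

Call $\mathfrak m$ *small* if $p$ is odd and $|\bar G_{\mathfrak m}|$ divides $720$, and *full* otherwise. For full $\mathfrak m$ we have $\bar G_{\mathfrak m}\supset\mathrm{PSL}_2(k)$ and $|k|\notin\{2,3,5,9\}$. For $p\ge7$, small is equivalent to Platonic.

Let $\mathcal T$ be the finite set of triples whose finite entries all divide $1440$. **Through Proposition 4.4, assume that the triple is not in $\mathcal T$**, and fix a finite entry $s\nmid1440$.

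**Lemma 4.1.** *Let $R'\ne0$ be a quotient of $R_{\mathfrak m}$. If the image of $\Pi$ in $\mathrm{PGL}_2(R')$ has exponent dividing $720$, then $s'=s/\gcd(s,720)$ is a power of $p$, and $p=0$ in $R'$.*

*Proof.* Let $g$ be the generator corresponding to $s$. Then $4-\tau(g^{720})=(1-\zeta)(1-\zeta^{-1})$, where $\zeta$ is a root of unity of order $s'\ge3$. This element vanishes in $R'$. In $\mathbb Z[\zeta+\zeta^{-1}]\subset R$ it is a unit unless $s'$ is a power of a prime, and in that case it divides the prime. ∎

In particular, all small ideals lie over a single rational prime. If there are any, then no good ideal has $|k|=4$.

### Full ideals

**Proposition 4.2.** *If $\mathfrak m$ is full, then $\Pi_2$ is dense in $\mathrm{SL}_2(R_{\mathfrak m})$.*

*Proof.* Let $G\le\mathrm{PGL}_2(R_{\mathfrak m})$ and $G_1\le\mathrm{SL}_2(R_{\mathfrak m})$ be the closures of $\Pi$ and $\Pi_2$. Commutators of elements of $G$ lift canonically to $\mathrm{SL}_2$, and these lifts lie in $G_1$. In particular $G_1$ maps onto $\mathrm{SL}_2(k)$.

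Let $V$ be the image of $\mathfrak{sl}_2(k)$ in $\mathfrak{pgl}_2(k)$. As $\mathbb F_p[\mathrm{SL}_2(k)]$-modules:

- $V$ is simple with endomorphism ring $k$, and $\mathfrak{pgl}_2(k)/V$ has trivial action;
- $\mathfrak{pgl}_2(k)$ has no nonzero invariants, and $\mathfrak{sl}_2(k)$ has no nonzero coinvariants.

Put $\mathrm{gr}_i=\mathfrak m^i/\mathfrak m^{i+1}$, and let $M_i\subset\mathfrak{pgl}_2(k)\otimes\mathrm{gr}_i$ be the $i$-th congruence layer of $G$. Then $M_i\cap(V\otimes\mathrm{gr}_i)=V\otimes W_i$ for a $k$-subspace $W_i$. The image of $M_i$ in $\mathfrak{pgl}_2(k)\otimes(\mathrm{gr}_i/W_i)$ consists of invariants, so it is zero. Hence
$$V\otimes W_i\subset M_i\subset\mathfrak{pgl}_2(k)\otimes W_i.\tag{7}$$
Taking commutators with $G$ shows that the $i$-th layer of $G_1$ contains $\mathfrak{sl}_2(k)\otimes W_i$. So it suffices to prove $W_i=\mathrm{gr}_i$ for all $i\ge1$.

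**The case $i=1$.** Suppose $W_1\ne\mathrm{gr}_1$. By (7), there is a quotient $R'$ of $R_{\mathfrak m}$ of length $2$ such that the image $G'\le\mathrm{PGL}_2(R')$ maps isomorphically onto $\bar G_{\mathfrak m}$. We show that $R'=k[\epsilon]/(\epsilon^2)$ and that $x^2,y^2,z^2,w$ map into $k$. This is a contradiction, since these elements generate $R'$.

*Suppose $|k|=4$.* Then $G'\cong A_5$, and Lemma 4.1 gives $R'=k[\epsilon]/(\epsilon^2)$. Choose generators of $G'$ of orders $3$ and $5$ whose product has order $2$. Lift them to elements of odd order in $\mathrm{SL}_2(R')$.

These lifts are squares, and $\operatorname{tr}(g^2)=\operatorname{tr}(g)^2\in k$, so their traces lie in $k$. Their product $r$ is residually nonscalar and $r^2=\operatorname{tr}(r)r-1$ is scalar, so $\operatorname{tr}r=0$. By Fricke's identities, all traces in the group they generate lie in $k$. Hence so do $x^2,y^2,z^2,w$.

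*Suppose $q=|k|\notin\{2,3,4,5,9\}$.* Let $J$ be the maximal ideal of $R'$. By Schur–Zassenhaus, after conjugation $G'$ contains the group $T$ of all $\operatorname{diag}(\mu,1)$ with $\mu$ the square of a Teichmüller unit.

Let $U^+\le G'$ lift the upper unipotent group. Its elements have the form $\left(\begin{smallmatrix}1+\alpha&v\\ \nu&1\end{smallmatrix}\right)$ with $\alpha,\nu\in J$. The entry $\nu$ defines a $T$-equivariant homomorphism $U^+\to J$. The source and target are simple $\mathbb F_p[T]$-modules, with characters $\mu$ and $\mu^{-1}$.

These modules are isomorphic only if $(q-1)/\gcd(2,q-1)$ divides $p^j+1$ for some $p^j<q$. This forces $q\in\{2,3,4,5,9\}$. Hence $\nu=0$. Then $\alpha$ is a $T$-invariant homomorphism, so $\alpha=0$ too.

Thus $U^+$ consists of upper elementary matrices $e_+(v)$. It has exponent $p$ and some $v$ is a unit, so $R'=k[\epsilon]/(\epsilon^2)$. By $T$-stability, the entries $v$ form a $k$-line.

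The same holds for the lower group $U^-$. After a diagonal conjugation, $U^+=e_+(k)$ and $U^-=e_-(\kappa k)$ with $\kappa\in1+J$. The element
$$e_+(1)e_-(-\kappa)e_+(1)=\begin{pmatrix}1-\kappa&2-\kappa\\-\kappa&1-\kappa\end{pmatrix}$$
of $G'$ lifts the Weyl element, so it inverts $T$. This forces its diagonal entries to vanish, so $\kappa=1$.

Hence $G'$ contains and normalizes the constant group $\mathrm{PSL}_2(k)$. Since $\mathfrak{pgl}_2(k)$ has no invariants, $G'\subset\mathrm{PGL}_2(k)$. Again $x^2,y^2,z^2,w$ map into $k$.

**The case $i\ge2$.** By induction, $G_1$ maps onto $\mathrm{SL}_2(R/\mathfrak m^i)$.

Suppose that $t\in\mathfrak m$ and that $G$ contains $\operatorname{diag}(1+t,1)$ modulo $\mathfrak m^2$. Taking commutators with approximations modulo $\mathfrak m^i$ to $e_+(v)$, for $v\in\mathfrak m^{i-1}$, gives $t\cdot\mathrm{gr}_{i-1}\subset W_i$. If $p$ is odd, every $1+t$ is a square, so this applies to all $t$ and we are done.

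Let $p=2$. With brackets denoting Teichmüller representatives, write
$$x^2=[x^2](1+\xi),\qquad y^2=[y^2](1+\eta),\qquad w=[w]+\omega .$$
Since $z^2=w^2/(x^2y^2)$, we have $\mathfrak mR_{\mathfrak m}=(2,\xi,\eta,\omega)$.

The determinants of $g_0$ and $g_1$ show that the preceding argument applies to $t=\xi$ and $t=\eta$. Squaring the approximations to $e_+(v)$ gives $2\cdot\mathrm{gr}_{i-1}\subset W_i$, where multiplication by $2$ raises the degree by one. It remains to show $\omega^i\in W_i$, or equivalently $2\omega^{i-1}+\omega^i\in W_i$.

For $i\ge3$, take the commutator of approximations modulo $\mathfrak m^i$ to $h(1+\omega)$ and $e_+(\omega^{i-2})$. By (1) it equals $e_+(2\omega^{i-1}+\omega^i)$ modulo $\mathfrak m^{i+1}$.

For $i=2$, take an element of $G_1$ congruent to $h(1+\omega)$ modulo $\mathfrak m^2$. Projectively it is $\operatorname{diag}(1+2\omega+\omega^2,1)$ times an element of $K(\mathfrak m^2)$. It therefore defines an element of $M_2$ of trace $2\omega+\omega^2$; the trace is defined on $\mathfrak{pgl}_2$ in characteristic $2$. By (7), this trace lies in $W_2$. ∎

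### Small ideals

Let $S=\prod_{\mathfrak m\text{ small}}R_{\mathfrak m}$, with radical $\mathfrak r$. Let $\Pi_1$ be the kernel of $\Pi_2\to\mathrm{SL}_2(S/\mathfrak r)$, which is normal in $\Pi$. Let $K$ be the closure of $\Pi_1$ in $\mathrm{SL}_2(S)$. If there are no small ideals, then $\Pi_1=\Pi_2$ and $K=1$.

**Proposition 4.3.** *The index $[\Pi:\Pi_1]$ is absolutely bounded and has no prime factor $>5$. If small ideals exist, say over $p$, then $K=K(I)$ for an ideal $I\subset\mathfrak r$ with $p\in I$ and $\dim_{\mathbb F_p}S/I\le\ell_0:=2\cdot720^3$. In particular $\mathfrak r^{\ell_0}\subset I$.*

*Proof.* For small $\mathfrak m$, the module $V_{\mathfrak m}=\mathfrak{sl}_2(k)$ is absolutely irreducible over $k$, because $\bar G_{\mathfrak m}$ is irreducible and not dihedral. Its character is $\tau-1$. Hence the $V_{\mathfrak m}$ are pairwise nonisomorphic simple $\mathbb F_p[\Pi]$-modules, with endomorphism rings $k_{\mathfrak m}$.

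Each $V_{\mathfrak m}$ factors through a quotient of $\Pi$ of order dividing $720$, so there are boundedly many of them. This proves the first assertion.

Let $\mathcal A$ be the $\mathbb Z_p$-algebra generated by $\Pi$ in $\operatorname{End}_S\mathfrak{sl}_2(S)=M_3(S)$. By the density theorem it maps onto $M_3(S/\mathfrak r)$, and the kernel lies in its radical.

Let $g\in\{g_0,g_1,g_\infty,g_0g_1^{-1}\}$. Each of these belongs to a generating pair of $\Pi$, so it is nontrivial in every $\bar G_{\mathfrak m}$. Thus $\operatorname{Ad}g-1$ generates the unit two-sided ideal of $\mathcal A$. By Cayley–Hamilton,
$$(\tau(g)-2)(\operatorname{Ad}g-1)=(\operatorname{Ad}g+\operatorname{Ad}g^{-1})(\operatorname{Ad}g-1)\in\mathcal A,$$
and so $\tau(g)\in\mathcal A$. By (5), $S\subset\mathcal A$. By Nakayama's lemma, $\mathcal A=M_3(S)$.

Following Pink [Pi], put $\Theta(g)=g-\frac12\operatorname{tr}g$. The $\mathbb Z_p$-span of $\Theta(K)$ is $\mathcal A$-stable, so it equals $\mathfrak{sl}_2(I)$ for an ideal $I\subset\mathfrak r$. Since $g=\sqrt{1-\det\Theta(g)}+\Theta(g)$ for $g\in K$, we have $K\subset K(I)$.

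The map $\Theta$ induces an isomorphism $K(I)/K(I^2)\cong\mathfrak{sl}_2(I/I^2)$, and $K$ maps onto this quotient. The Lie algebra $\mathfrak{sl}_2$ is perfect for odd $p$, so commutators fill every layer $K(I^j)/K(I^{j+1})$. Hence $K=K(I)$.

The kernel of $\Pi\to\prod_{\mathfrak m\text{ small}}\bar G_{\mathfrak m}$ contains $\Pi_1$ with $2$-power index, and its image in $\mathrm{PGL}_2(S/I)$ is pro-$p$. That image is therefore trivial. So the image of $\Pi$ in $\mathrm{PGL}_2(S/I)$ has exponent dividing $720$.

Lemma 4.1 gives $p\in I$. The relations $\tau(g^{720})=4$ are monic equations of degree $720$ for $x^2,y^2,z^2$ in $S/I$. Together with $w^2=x^2y^2z^2$, they give the dimension bound. ∎

**Proposition 4.4.** *The closure of $\Pi_1$ in $\prod_{\mathfrak m\text{ good}}\mathrm{SL}_2(R_{\mathfrak m})$ is $K\times L$, where $L=\prod_{\mathfrak m\text{ full}}\mathrm{SL}_2(R_{\mathfrak m})$.*

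*Proof.* Suppose that $\Pi_2$ is not dense in $L$. By Proposition 4.2 and Goursat's lemma, there are full ideals $\mathfrak m\ne\mathfrak m'$ and an isomorphism $\mathrm{PSL}_2(k)\cong\mathrm{PSL}_2(k')$ compatible with the maps from $\Pi_2$. It intertwines the conjugation actions of $\Pi$.

Neither field is $\mathbb F_5$, so the isomorphism is induced by a field isomorphism and conjugation in $\mathrm{PGL}_2$. The two reductions of $\tau$ therefore correspond. This forces $\mathfrak m=\mathfrak m'$, a contradiction.

If small ideals exist, then $|k|\ne4$ for all full $\mathfrak m$. So no simple quotient of $L$ has order dividing $720$, whereas every composition factor of $\Pi_2/\Pi_1$ does. Hence $\Pi_1$ is also dense in $L$. Finally, the pro-$p$ group $K$ and the topologically perfect group $L$ have no nontrivial common quotient. ∎

### Proof of Theorem 2

We first show that the image of $\Pi_2$ in $\mathrm{SL}_2(R/(\mathfrak N\cap R))$ has index bounded in terms of $P$.

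For each of the finitely many triples in $\mathcal T$, strong approximation says that $\Pi_2$ has open closure in the norm-one group of the profinite completion of $\Lambda$ ([We]; see [Ku, Proposition 4.4]). This bounds the index absolutely. It also shows that these triples have only finitely many Platonic primes. Choose $P_0\ge5$ exceeding all their characteristics.

For the other triples, apply Propositions 4.3 and 4.4. If no small ideal contains $\mathfrak N\cap R$, the index is $1$. Otherwise $p\le\max(P,5)$, and the index is at most $|\mathrm{SL}_2(S/I)|\le p^{3\ell_0}$.

Now apply Theorem 4 to the fixed curve $U$ with fundamental group $\Pi_2$, using (6). The group $\Phi\cap\Pi_2$ defines a cover of $U$ of degree between $n/4$ and $n$. Its gonality is at most $4\operatorname{gon}(X_\Gamma)$. This proves the lower bound, and the Belyi map gives the upper bound.

Finally, at a Platonic prime of characteristic $p>P_0$, the three generators have residual orders in $\{2,3,4,5\}$. Comparing values of $\tau$ shows that $a,b,c$ are finite and that these orders are their prime-to-$p$ parts. Since the triple is not in $\mathcal T$, we have $p\mid abc$. ∎

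## 5. Curves of bounded gonality

The following use of Castelnuovo's inequality is in the spirit of Cadoret and Tamagawa [CT].

**Lemma 5.1.** *Let $Y\to Y'$ be a map of degree $\le\gamma$ between smooth projective curves, with $g(Y')\le1$. Let $\sigma$ be an automorphism of $Y$ of prime order $p$, with $p$ large in terms of $\gamma$. Then one of the following holds.*

1. *$g(Y')=0$, and $\sigma$ has between $2$ and $2\gamma$ fixed points.*
2. *$\sigma$ has no fixed points, and $Y/\langle\sigma\rangle$ has a map of degree $\le\gamma$ onto a curve of genus $1$.*

*Proof.* Let $\mathbb C(Y'')$ be the compositum of the $\sigma$-translates of $\mathbb C(Y')$ in $\mathbb C(Y)$. It is generated by at most $1+\log_2\gamma$ of them.

Castelnuovo's inequality says that a compositum of two subfields of indices $n_1,n_2$ and genera $g_1,g_2$ has genus at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$. So $g(Y'')$ is bounded in terms of $\gamma$.

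Since $p>\gamma$, the action of $\sigma$ on $Y''$ is nontrivial. For large $p$, Hurwitz's bound then forces $g(Y'')\le1$.

If $g(Y'')=0$, then $\sigma$ has two fixed points on $Y''$. Their fibres have fewer than $p$ points, so they are fixed pointwise. This is case 1. If $g(Y'')=1$ and $p>3$, then $\sigma$ acts on $Y''$ by a translation. This is case 2. ∎

### Proof of Theorem 3

Let $\operatorname{gon}(X_\Gamma)\le\gamma$, and let $P\ge P_0$ be large in terms of $\gamma$. If no Platonic prime of characteristic $>P$ divides the level, Theorem 2 bounds the degree. So assume there is one, of characteristic $p$. The triple is then not in $\mathcal T$, and its small ideals lie over $p$.

Let $\hat\Pi$ be the completion of $\Pi$ in which $\Pi_1$ has closure $K\times L$. The subgroup $K$ is normal in $\hat\Pi$. By (6), $\Gamma$ corresponds to an open subgroup $\hat\Phi\le\hat\Pi$.

Put $H=\hat\Phi\cap(K\times L)$, and let $H_K,H_L$ be its two projections. Let $Y_0$ be the projective curve defined by $\Pi_1$. It is one of finitely many covers of $\mathbb P^1$. Every subgroup of $K\times L$ containing $H$ defines a cover of $Y_0$ of gonality at most $\gamma_1=O(\gamma)$.

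*Step 1: $H=H_K\times H_L$, and $[L:H_L]\le B$ for some $B=B(\gamma)$.*

The index bound is Theorem 4, applied to the cover defined by $K\times H_L$. By Lemma 3.2(1), $H_L$ contains all the perfect factors of $L$ with $|k|>2B^2+1$. The other factors have order prime to $p$ when $p$ is large. So $H_L$ has no quotient of order $p$, and Goursat's lemma gives the product decomposition.

*Step 2: every open subgroup of index $p$ in $K$ defines a ramified cover of $Y_0$.*

The composition factors of the Frattini quotient of $K=K(I)$, as a $\Pi$-module, are among the $V_{\mathfrak m}$. If such a cover were unramified, some $V_{\mathfrak m}$ would therefore occur in $H_1(Y_0,\mathbb F_p)$.

The group $D=\Pi/\Pi_1$ has order prime to $p$. The equivariant Euler characteristic gives
$$[H_1(Y_0,\mathbb F_p)]=2[\mathbb F_p]+[\mathbb F_p[D]]-\sum_{j=0,1,\infty}[\mathbb F_p[D/\langle g_j\rangle]].$$
Each $g_j$ is a nontrivial semisimple element of $\bar G_{\mathfrak m}$, so it fixes exactly a line in $V_{\mathfrak m}$. The multiplicity of $V_{\mathfrak m}$ is thus $3-1-1-1=0$.

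*Step 3: $[K:H_K]\le p$.*

Suppose not. Choose $H_K\le H_2\triangleleft H_1\triangleleft K$ with $[K:H_1]=[H_1:H_2]=p$. These subgroups define a tower $Y_2\to Y_1\to Y_0$ of cyclic covers of degree $p$, with $\operatorname{gon}(Y_2)\le\gamma_1$.

By Lemma 3.1 with $\ell=\ell_0$ and $m=2$, applied in finite quotients of each small factor, $H_2\supset K(\mathfrak r^r)$ for an absolute constant $r$.

Since $p\mid abc$, the ring $R$ contains $2-2\cos(2\pi/p)$, whose $(p-1)/2$-th power is $p$ times a unit. So $p\in\mathfrak r^r$ when $p>2r$. The group $Q=K/K(\mathfrak r^r)$ then has exponent $p$ and nilpotency class $<r$. We regard $H_1$ and $H_2$ as subgroups of $Q$.

We claim that $Y_2\to Y_1$ is unramified. Let $\sigma\in Q$ generate inertia at a point of $Y_0$. If $\sigma\notin H_1$, inertia at the point of $Y_1$ above it is generated by $\sigma^p=1$.

If $\sigma\in H_1$, choose $g\in Q\smallsetminus H_1$, and a homomorphism $\chi:H_1\to\mathbb F_p$ with kernel $H_2$. There are $p$ points of $Y_1$ above the given point. The $j$-th is a branch point of $Y_2\to Y_1$ exactly when
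$$\psi(j)=\chi(g^j\sigma g^{-j})\ne0 .$$
Taking a finite difference of $\psi$ replaces $\sigma$ by $[g,\sigma]$. So $\psi$ is a polynomial of degree $<r$ on $\mathbb F_p$. If it were nonzero, there would be more than $p-r>2\gamma_1$ branch points, contrary to Lemma 5.1. This proves the claim.

By Lemma 5.1, $Y_1$ now has a map of degree $\le\gamma_1$ onto a curve of genus $1$. Apply the lemma again, to this map and a generator of $\operatorname{Gal}(Y_1/Y_0)$. It shows that $Y_1\to Y_0$ is unramified, contradicting Step 2.

*Step 4: conclusion.*

Put $\hat\Phi'=\hat\Phi K$. This group contains $K\times H_L$, so it defines a triangular modular curve $X'$ of bounded degree. The map $X_\Gamma\to X'$ has degree $[K:H_K]\in\{1,p\}$.

Suppose the degree is $p$. The image of $K$ is a normal subgroup of order $p$ in the monodromy group, which therefore lies in $\mathrm{AGL}_1(\mathbb F_p)$.

By Step 2, some inertia generator $\sigma\in\Pi_1$ has $K$-component outside $H_K$. Some power $\sigma^j$, with $1\le j\le B<p$, lies in $K\times H_L$. It acts on $\hat\Phi'/\hat\Phi\cong K/H_K$ as a $p$-cycle. So the map is totally ramified at some point. ∎

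### Proof of Theorem 1(1) and 1(3)

Let $X$ have genus $g$, and apply Theorem 3 with $\gamma=g+1$. Apart from finitely many $X$, we obtain a map $X\to X'\in\mathcal S_\gamma$ as in that theorem, of degree $p>12g+2$.

Suppose it has $s\ge1$ totally ramified points. Each other branch point has inertia of order $m_i\ge2$ dividing $p-1$, acting with one fixed point and $(p-1)/m_i$ cycles of length $m_i$. With $g'=g(X')$, Riemann–Hurwitz gives
$$2g-2g'=(p-1)\kappa,\qquad\kappa=2g'-2+s+\sum_i\Big(1-\frac1{m_i}\Big).$$

We have $\kappa\ge0$ because $g\ge g'$. Since $s\ge1$, a positive $\kappa$ is at least $1/6$, which would give $p\le12g+1$. Hence $\kappa=0$, and this forces $g=g'=0$. This proves (1).

The equation $\kappa=0$ leaves two possibilities:

- $s=2$, with no other branch point. In suitable coordinates the map is $u^p$.
- $s=1$, with two further branch points, both having $m_i=2$. In suitable coordinates the map is $T_p(u)$.

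The branch points lie in the finite preimage of $\{0,1,\infty\}$ in $X'$. So finitely many coordinates on each $X'\in\mathcal S_1$ suffice; in the first case a rescaling is absorbed into $u$. This proves (3). ∎
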